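\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\be{{\bf 1}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Dd{{\mathcal D}}
\newcommand\Tt{{\mathcal T}}
\newcommand\ssp{\mathfrak{sp}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ct}{ct}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\begin{document}
\title{Symplectic level-rank duality via a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the level-rank duality of Ostrik, Rowell and Sun for
braided fusion categories of type $C$. Its Lie theoretic input consists of the
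rule for tensoring with the vector representation, the twists, and three
braiding eigenvalues. The main step is that tangles span all morphisms between
tensor powers of the vector representation. We deduce this by linear algebra
from a gap in the spectrum of the double braiding.
\end{abstract}

\maketitle

\section{Introduction}

Level-rank duality relates the representation theories of two classical affine
Lie algebras when the level of each is determined by the rank of the other. It
was established as an equivalence of braided fusion categories by Ostrik and Sun
\cite{OS} in type $A$, and by Ostrik, Rowell and Sun \cite{ORS} in type $C$. Our
purpose is to give an elementary proof of the second result.

Fix integers $n,k\ge1$. Let $\Cc(\ssp_{2n})_k$ be the ribbon fusion category of
integrable $\widehat{\ssp}_{2n}$-modules of level $k$. As in \cite{ORS}, we may
also regard it as the semisimplified category of tilting $U_q\ssp_{2n}$-modules
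at $q=e^{\pi i/(2n+2k+2)}$, see \cite{BK,F}. Its simple objects are indexed by
Young diagrams with at most $n$ rows and $k$ columns, and the parity of the
number of boxes defines a $\Z/2$-grading. Given a $\Z/2$-graded braided category
$\Cc$, write $\Cc^-$ for the same monoidal category with the braiding of two odd
objects multiplied by $-1$.

\begin{theorem}[\cite{ORS}]
The categories $\Cc(\ssp_{2n})_k$ and $\Cc(\ssp_{2k})_n^-$ are related by a
braid-reversing monoidal equivalence which transposes Young diagrams.
\end{theorem}

Two proofs appear in \cite{ORS}. One combines branching rules for a conformal
embedding with the theory of \'etale algebras. The other applies the
classification theorem of Tuba and Wenzl \cite{TbW}. A third route is skein
theory. Following Turaev and Wenzl \cite{TuW}, Beliakova and Blanchet \cite{BB}
built categories from the Kauffman polynomial and observed that for these
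categories level-rank duality is a symmetry of the skein relations. See
\cite{Be} for a recent use of this description in connection with the duality.
To transfer the observation to $\Cc(\ssp_{2n})_k$ one must know that tangles span
all morphisms between tensor powers of the vector representation. This
surjectivity is also what Tuba and Wenzl identify as the main difficulty in
their classification. It is usually obtained from Markov traces and the
structure of the Birman--Murakami--Wenzl (BMW) algebras at roots of unity
\cite{W,TbW}, or from quantum symplectic Schur--Weyl duality \cite{Hu}.

We take the skein route, and our contribution is a direct proof of the
surjectivity (Theorem \ref{full}). Consider the invariant vectors in a tensor
power modulo those which come from tangles. On this quotient the braiding
satisfies a quadratic relation, so the eigenvalues of successive Jucys--Murphy
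elements can move only by factors $q^{\pm2}$. They start in the upper half-plane,
they end in the lower half-plane, and the steps are too short to cross the gap in
between. Hence the quotient is zero. With this argument the proof needs no
representation theory of BMW algebras, no Schur--Weyl duality and no formula for
quantum dimensions. It does not use modularity, unitarity, or the existence of
the Kauffman polynomial.

The tools are well known. The Hecke quotient of the BMW algebra goes back to
\cite{BW}, and the use of double braidings as Jucys--Murphy elements can be found
in \cite{R,LR}. Lemma \ref{step} is a $q$-version of the rank one computation of
Okounkov and Vershik \cite{OV}. Lemma \ref{links} is the uniqueness argument for
the Kauffman polynomial \cite{K}, and recovering a category from its link
invariant is the method of \cite{TuW,BB,TbW}. We do not treat the additional
result of \cite{ORS} on odd roots of unity.

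Section \ref{prelim} collects the standard facts that we need. Section
\ref{spanning} proves the surjectivity, and Section \ref{duality} deduces the
duality. The appendix reads off our input from the general formulas for fusion
rules, twists and braidings.

\section{Preliminaries}\label{prelim}

Throughout we put
$$\ell=2n+2k+2,\qquad q=e^{\pi i/\ell},\qquad z=q-q^{-1}.$$
These numbers are symmetric in $n$ and $k$, and $q^\ell=-1$.

\subsection{Combinatorics}
Let $I_{n,k}$ be the set of Young diagrams with at most $n$ rows and $k$ columns.
We write $|\lambda|$ for the number of boxes of $\lambda\in I_{n,k}$, and
$\lambda^t\in I_{k,n}$ for its transpose. The box $b$ in row $i$ and column $j$
has \emph{content} $\ct(b)=j-i$. Thus $1-n\le\ct(b)\le k-1$, and transposition
negates contents. The boxes which can be added to a given diagram have distinct
contents, and so do the boxes which can be removed from it.

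\subsection{Tensor categories}
We use the language of \cite{EGNO} and take all monoidal categories to be strict.
Identity morphisms are denoted by $1$, and $X^{\otimes m}$ is shortened to $X^m$.
The category $\Cc^{rev}$ is $\Cc$ with the braiding $c_{V,U}^{-1}$ in place of
$c_{U,V}$. A \emph{braid-reversing} equivalence from $\Cc$ to $\Cc'$ means a
braided equivalence from $\Cc$ to $(\Cc')^{rev}$. The twist of a ribbon category
is related to the \emph{double braiding} $c_{V,U}c_{U,V}$ by
\begin{equation}\label{balance}
\theta_{U\otimes V}=c_{V,U}\,c_{U,V}\,(\theta_U\otimes\theta_V).
\end{equation}

\subsection{The symplectic categories}
Denote the simple objects of $\Cc(\ssp_{2n})_k$ by $X_\lambda$,
$\lambda\in I_{n,k}$, and their twists by $\theta_\lambda$. Then
$X_\emptyset=\be$, and $X:=X_{(1)}$ corresponds to the vector representation. The
following standard facts are all that we use about this category (see Section
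\ref{appendix}).

\begin{prop}\label{data}\leavevmode
\begin{enumerate}
\item[(i)] $X_\lambda\otimes X\cong\bigoplus_\mu X_\mu$, where $\mu$ runs over
the diagrams in $I_{n,k}$ obtained from $\lambda$ by adding or removing one box.
\item[(ii)] If $\mu$ is obtained from $\lambda$ by adding a box $b$, then
$\theta_\mu/\theta_\lambda=q^{2\ct(b)+2n+1}$. In particular $\theta_X=q^{2n+1}$.
\item[(iii)] The braiding $c_{X,X}$ acts on the summands
$\be,X_{(2)},X_{(1,1)}$ of $X^2$ by $-q^{-2n-1},q,-q^{-1}$ respectively. The
second summand is absent if $k=1$, and the third is absent if $n=1$.
\end{enumerate}
\end{prop}

By (i), the object $X$ is self-dual and $X_\lambda$ is a summand of
$X^{|\lambda|}$.

\subsection{Tangles and the skein relation}\label{tangles}
Let $\Tt$ be the free $\C$-linear strict monoidal category generated by one
object and four morphisms: a cup, a cap and two crossings. Its objects are the
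integers $m\ge0$, and its morphisms are linear combinations of unoriented tangle
diagrams. We impose no relations.

Let $X$ be any simple self-dual object of a braided fusion category. Put
$\sigma=c_{X,X}$, and choose $\iota:\be\to X^2$ and $\eps:X^2\to\be$ with
\begin{equation}\label{zigzag}
(\eps\otimes1)(1\otimes\iota)=1=(1\otimes\eps)(\iota\otimes1).
\end{equation}
Sending $m$ to $X^m$, the cup to $\iota$, the cap to $\eps$ and the crossings to
$\sigma^{\pm1}$ defines a linear monoidal functor $F_X$ on $\Tt$. Naturality of
the braiding with respect to $\eps$ gives
\begin{equation}\label{slide}
(\eps\otimes1)(1\otimes\sigma^{\pm1})=(1\otimes\eps)(\sigma^{\mp1}\otimes1).
\end{equation}
The relations \eqref{zigzag} and \eqref{slide}, together with those of the braid
groups, generate regular isotopy of diagrams, that is, planar isotopy and the
second and third Reidemeister moves \cite{FY}. So $F_X$ is invariant under
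regular isotopy.

For $a\in\C^\times$, we say that $X$ \emph{satisfies the skein relations with
parameter $a$} if
\begin{equation}\label{skein}
\sigma-\sigma^{-1}=z(1-\iota\eps),\qquad \sigma\iota=a\iota.
\end{equation}

\begin{lem}\label{links}
If $X$ satisfies \eqref{skein}, then for every $f\in\End_\Tt(0)$ the scalar
$F_X(f)$ depends only on $f$, $z$ and $a$.
\end{lem}

\begin{proof}
We may assume that $f$ is a link diagram, and we use induction on its number of
crossings. Composing the first relation with $\iota$ shows that a circle has value
$\eps\iota=1-(a-a^{-1})/z$. By the second relation a curl contributes a factor
$a^{\pm1}$, with the sign determined by the curl. By Reidemeister's theorem this
determines the value of every diagram of an unlink. Any link diagram becomes a
diagram of an unlink after some of its crossings are switched. By the first
relation, each switch changes the value by $z$ times the difference of the values
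of two diagrams with fewer crossings.
\end{proof}

\begin{lem}\label{Xskein}
The object $X\in\Cc(\ssp_{2n})_k$ satisfies the skein relations with parameter
$a=-q^{-2n-1}$.
\end{lem}

\begin{proof}
By Proposition \ref{data}(iii) we have $\sigma\iota=a\iota$, and
$\sigma-\sigma^{-1}-z$ vanishes on the summands of $X^2$ other than $\be$. Hence
$\sigma-\sigma^{-1}=z-\beta\,\iota\eps$ for some scalar $\beta$. By
\eqref{zigzag} and \eqref{slide}, the quarter turn
$$f\mapsto(\eps\otimes1\otimes1)(1\otimes f\otimes1)(1\otimes1\otimes\iota)$$
exchanges $1$ with $\iota\eps$ and $\sigma$ with $\sigma^{-1}$. Thus
$\sigma^{-1}-\sigma=z\,\iota\eps-\beta$, and adding the two equations gives
$(z-\beta)(1+\iota\eps)=0$. So $\beta=z$ unless $\iota\eps=-1$. In that case
$X^2\cong\be$, so $n=k=1$ and $\sigma=a=z=\sqrt{-1}$. The first equation then
reads $2z=z+\beta$, and again $\beta=z$.
\end{proof}

\section{Spanning by tangles}\label{spanning}

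In this section we work in $\Cc(\ssp_{2n})_k$. For an object $Z$ put
$$J_Z=q^{2n+1}c_{X,Z}\,c_{Z,X}\in\End(Z\otimes X).$$
This morphism is natural in $Z$. Let
$$S=\{q^3,q^5,\dots,q^{\ell-3}\}.$$
The gap referred to in the title is
\begin{equation}\label{gap}
(S\cup q^2S\cup q^{-2}S)\cap S^{-1}=\emptyset.
\end{equation}
Indeed, the first set is $\{q,q^3,\dots,q^{\ell-1}\}$ and lies in the open upper
half-plane, while $S^{-1}$ lies in the lower one.

\begin{lem}\label{spectrum}
On the summand $X_\mu$ of $X_\lambda\otimes X$ the morphism $J_{X_\lambda}$ acts by
$$\begin{cases}
q^{2\ct(b)+2n+1}\in S&\text{if $\mu$ is $\lambda$ with the box $b$ added,}\\
q^{-(2\ct(b)+2n+1)}\in S^{-1}&\text{if $\mu$ is $\lambda$ with the box $b$ removed.}
\end{cases}$$
For fixed $\lambda$, different summands give different scalars.
\end{lem}

\begin{proof}
By \eqref{balance} the scalar is $\theta_\mu/\theta_\lambda$, which is given by
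Proposition \ref{data}(ii). The bounds $1-n\le\ct(b)\le k-1$ say that
$3\le2\ct(b)+2n+1\le\ell-3$. For fixed $\lambda$ the exponents are therefore
distinct integers strictly between $-\ell$ and $\ell$, and $q$ has order $2\ell$.
\end{proof}

\begin{eg}
For $n=3$, $k=2$ we have $\ell=12$ and $S=\{q^3,q^5,q^7,q^9\}$. If
$\lambda=(2,1)$, the diagrams $\mu=(2,2),(2,1,1),(1,1),(2)$ give the scalars
$q^7,q^3,q^{-9},q^{-5}$.
\end{eg}

\begin{lem}\label{step}
Let $A$ and $s$ be invertible operators on a finite dimensional complex vector
space. Suppose that $s-s^{-1}=z$ and that $B=sAs$ commutes with $A$. Then every
eigenvalue of $B$ is $x$, $q^2x$ or $q^{-2}x$ for some eigenvalue $x$ of $A$.
\end{lem}

\begin{proof}
Let $y$ be an eigenvalue of $B$ which is not an eigenvalue of $A$. Choose
$v\ne0$ with $Bv=yv$ and $Av=xv$ for some $x$. From $As=s^{-1}B=(s-z)B$ we get
$$(A-y)\,sv=-zy\,v.$$
Since $A-y$ is invertible and preserves the line $\C v$, it follows that
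$sv=\gamma v$ for a scalar $\gamma$. Then $\gamma-\gamma^{-1}=z$, so
$\gamma\in\{q,-q^{-1}\}$ and $y=\gamma^2x=q^{\pm2}x$.
\end{proof}

\begin{thm}\label{full}
The functor $F_X:\Tt\to\Cc(\ssp_{2n})_k$ is full.
\end{thm}

\begin{proof}
Bending strands with cups and caps identifies $\Hom(X^r,X^{r'})$ with
$\Hom(\be,X^{r'+r})$, and this identification respects the image of $F_X$. So it
suffices to show that
$$Q_m=\Hom(\be,X^m)\big/F_X\big(\Hom_\Tt(0,m)\big)$$
is zero for all $m$. Clearly $Q_0=Q_1=0$. Let $m\ge2$ and assume that $Q_{m-2}=0$.

For $1\le j<m$ let $\sigma_j,\iota_j,\eps_j$ denote $\sigma,\iota,\eps$ placed at
the factors $j,j+1$ of $X^m$. Composition with $\sigma_j^{\pm1}$ preserves the
image of $F_X$, so it acts on $Q_m$. For any $v:\be\to X^m$, the morphism
$\eps_jv:\be\to X^{m-2}$ lies in the image of $F_X$ by assumption, and hence so
does $\iota_j\eps_jv$. By Lemma \ref{Xskein},
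$$\sigma_j-\sigma_j^{-1}=z\quad\text{on }Q_m.$$

Now consider the Jucys--Murphy elements $J_j=J_{X^{j-1}}\otimes1\in\End(X^m)$ for
$1\le j\le m$. The hexagon axioms give
$$J_1=q^{2n+1},\qquad J_{j+1}=\sigma_jJ_j\sigma_j,$$
so these elements also act on $Q_m$. By naturality $J_{j+1}$ commutes with every
endomorphism of the first $j$ factors, and in particular with $J_j$. Decomposing
$X^{j-1}$ into simple objects and applying Lemma \ref{spectrum}, we see that $J_j$
is annihilated by a polynomial with all its roots in $S\cup S^{-1}$. So the
eigenvalues of $J_j$ on $Q_m$ lie in $S\cup S^{-1}$.

In fact they lie in $S$. This is true for $j=1$. If it is true for $j$, then by
Lemma \ref{step} the eigenvalues of $J_{j+1}$ on $Q_m$ lie in
$S\cup q^2S\cup q^{-2}S$, and by \eqref{gap} none of them lies in $S^{-1}$.

On the other hand, decompose $X^{m-1}$ into simple objects $X_\lambda$. The unit
object occurs in $X_\lambda\otimes X$ only for $\lambda=(1)$, where it arises by
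removing a box of content $0$. By Lemma \ref{spectrum}, $J_m$ acts on all of
$\Hom(\be,X^m)$ by the scalar $q^{-2n-1}$. This scalar is not in $S$, so $Q_m=0$.
\end{proof}

\section{Level-rank duality}\label{duality}

Write $Y_\nu$, $\nu\in I_{k,n}$, for the simple objects of $\Cc(\ssp_{2k})_n$, and
put $Y=Y_{(1)}$. The following is \cite[Theorem 4.1]{ORS}.

\begin{thm}\label{main}
For all $n,k\ge1$ there exists a braid-reversing monoidal equivalence
$$\Phi:\Cc(\ssp_{2n})_k\longrightarrow\Cc(\ssp_{2k})_n^-$$
with $\Phi(X_\lambda)\cong Y_{\lambda^t}$ for all $\lambda\in I_{n,k}$. It
restricts to a braid-reversing equivalence between the even parts of
$\Cc(\ssp_{2n})_k$ and $\Cc(\ssp_{2k})_n$.
\end{thm}

\begin{proof}
Put $\Cc=\Cc(\ssp_{2n})_k$ and $\Dd=(\Cc(\ssp_{2k})_n^-)^{rev}$. Let
$F_X:\Tt\to\Cc$ and $F_Y:\Tt\to\Dd$ be the functors of Section \ref{tangles}.

\emph{Step 1: both functors are full, and they agree on $\End_\Tt(0)$.}
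Let $\tau$ be the braiding of $Y$ with itself in $\Cc(\ssp_{2k})_n$. In $\Dd$ it
is replaced by $-\tau^{-1}$. This replacement does not change the span of the
values of tangle diagrams, so Theorem \ref{full}, applied for $(n,k)$ and for
$(k,n)$, shows that $F_X$ and $F_Y$ are full. It does not change $\tau-\tau^{-1}$
either, and it turns the eigenvalue $-q^{-2k-1}$ of $\tau$ on $\be$ into
$$q^{2k+1}=q^{\ell-2n-1}=-q^{-2n-1}.$$
Thus, by Lemma \ref{Xskein}, $X\in\Cc$ and $Y\in\Dd$ satisfy the skein relations
with the same parameter. Now apply Lemma \ref{links}.

\emph{Step 2: the two functors have the same kernel.}
By bending strands it is enough to consider $f\in\Hom_\Tt(0,m)$. In a fusion
category every nonzero morphism out of $\be$ has a left inverse. Since $F_X$ is
full, we get
$$F_X(f)=0\iff F_X(gf)=0\ \text{ for all }g\in\Hom_\Tt(m,0).$$
The same holds for $F_Y$, and $F_X(gf)=F_Y(gf)$ by Step 1.

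\emph{Step 3: the equivalence.}
By Steps 1 and 2, the rule $F_X(f)\mapsto F_Y(f)$ defines linear bijections
$\Hom(X^r,X^{r'})\to\Hom(Y^r,Y^{r'})$. They respect composition and tensor
product. They also respect the braidings, since the braidings of tensor powers in
$\Cc$ and in $\Dd$ are the values of the same braid diagram. So the tensor powers
of $X$ and of $Y$ form equivalent braided categories. Every simple object of $\Cc$
or $\Dd$ is a summand of such a power, so $\Cc$ and $\Dd$ are recovered by
adjoining direct sums and images of idempotents. We obtain a braided equivalence
$\Phi:\Cc\to\Dd$ with $\Phi(X)\cong Y$.

\emph{Step 4: the simple objects.}
We use induction on the number of boxes, starting from $\Phi(\be)\cong\be$.
Suppose that $\Phi(X_\lambda)\cong Y_{\lambda^t}$, and let $\mu\in I_{n,k}$ be
$\lambda$ with a box $b$ added. By Lemma \ref{spectrum} the double braiding acts
on $X_\mu\subset X_\lambda\otimes X$ by $q^{2\ct(b)}$. The double braiding of $\Dd$
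is inverse to that of $\Cc(\ssp_{2k})_n$, because the two signs cancel. Hence
$\Phi(X_\mu)$ is a simple summand of $Y_{\lambda^t}\otimes Y$ on which the double
braiding of $\Cc(\ssp_{2k})_n$ acts by $q^{-2\ct(b)}$. The diagram $\mu^t$ is
$\lambda^t$ with a box of content $-\ct(b)$ added. By Lemma \ref{spectrum} for
$(k,n)$, the summand $Y_{\mu^t}$ has this eigenvalue and no other summand does. So
$\Phi(X_\mu)\cong Y_{\mu^t}$.

The last assertion follows because $|\lambda^t|=|\lambda|$ and the sign change
does not affect the braiding of even objects.
\end{proof}

\begin{rem}
Theorem \ref{full} also gives the uniqueness of $\Phi$, which is deduced in
\cite{ORS} from \cite{TbW}. Let $\Psi:\Cc\to\Dd$ be a linear braided equivalence
and $\psi:\Psi(X)\to Y$ an isomorphism. Rescale $\psi$ so that $\psi\otimes\psi$
matches the cups. It then matches the caps, which are determined by the cups
through \eqref{zigzag}, and it matches the crossings by naturality. By fullness
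the maps $\psi^{\otimes m}$ are natural with respect to all morphisms between
tensor powers of $X$. They therefore extend to a monoidal isomorphism
$\Psi\cong\Phi$.
\end{rem}

\section{Appendix: fusion rules, twists and braiding in type $C$}\label{appendix}

We obtain Proposition \ref{data} by specializing three formulas which hold in
every Lie type. Choose an orthonormal basis $e_1,\dots,e_n$ of the weight space
such that the positive roots of $\ssp_{2n}$ are $e_i\pm e_j$ for $i<j$ and $2e_i$.
Then $\rho=(n,n-1,\dots,1)$, and the vector representation $V$ has weights
$\pm e_i$, each of multiplicity one. An integral weight $\lambda$ belongs to
$I_{n,k}$ exactly when $\lambda+\rho$ lies in the open alcove
$$n+k+1>x_1>\dots>x_n>0.$$

(i) The quantum Racah formula \cite{AP,Sa} states that in the Grothendieck ring
$[X_\lambda\otimes X]=\sum_\nu\chi(\lambda+\nu)$, the sum being over the weights
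$\nu$ of $V$. Here $\chi(\mu)=[X_\mu]$ if $\mu+\rho$ lies in the open alcove,
$\chi(\mu)=0$ if $\mu+\rho$ lies on one of its walls, and $\chi(\mu)$ changes sign
when $\mu+\rho$ is reflected in a wall. Since $\lambda+\rho$ is an integer point
of the open alcove, each $\lambda+\rho\pm e_i$ lies in the closed alcove. So no
reflection is needed, and the surviving terms are those with
$\lambda\pm e_i\in I_{n,k}$.

(ii) The twist is $\theta_\lambda=q^{\kappa(\lambda)}$, see
\cite[Section 3.3]{BK}, where
$$\kappa(\lambda)=\langle\lambda,\lambda+2\rho\rangle
=\sum_{i=1}^n\lambda_i(\lambda_i+2n+2-2i).$$
Raising $\lambda_i$ from $j-1$ to $j$ increases $\kappa(\lambda)$ by
$2(j-i)+2n+1$.

(iii) Since $V\otimes V$ is multiplicity free, $c_{X,X}$ acts on a summand $X_\mu$
of $X^2$ by $\pm q^{\kappa(\mu)/2-\kappa((1))}$. The sign is $+$ if the module of
highest weight $\mu$ occurs in $S^2V$, and $-$ if it occurs in $\Lambda^2V$; see
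\cite{R} or \cite[Section 2]{LR}. The highest weight $(2)$ occurs in $S^2V$, while
$\emptyset$ and, for $n\ge2$, $(1,1)$ occur in $\Lambda^2V$. The values of $\kappa$
at $\emptyset,(1),(2),(1,1)$ are $0$, $2n+1$, $4n+4$, $4n$, which gives the stated
eigenvalues.

\end{document}
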